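\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\git}{/\!\!/}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}

\title{Dense and Finite Double Coset Spaces for Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a formula, valid in every characteristic and depending only on roots and weights, for the dimension of a generic stabilizer of a connected reductive group acting on a flag variety or a module. We then determine all pairs of maximal connected subgroups of an exceptional algebraic group which have a dense double coset, and all those which have finitely many double cosets. Together with Rizzoli's theorem for the classical groups, this completes the dense double coset problem for maximal connected subgroups of simple algebraic groups. The two conditions turn out to differ in exactly two exceptional cases, both for the subgroup $A_1F_4$ of $E_7$.
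\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field $k$ of characteristic $p\geq0$, and let $H,K$ be closed subgroups. The double coset problem asks when $H\backslash G/K$ is finite and, more generally, when some double coset is dense; see the survey \cite{Seitz}. The basic case is that in which $H$ and $K$ are maximal among the proper closed connected subgroups, so that each is parabolic or reductive. Two parabolic subgroups have finitely many double cosets. For two reductive ones, Brundan \cite{Bru1,Bru2} showed that a dense double coset forces $G=HK$, and these factorizations are listed in \cite{LSS}. What remains is the action of a reductive subgroup $H$ on a flag variety $G/P$.

For $G=SL(V)$ the finite cases were found in \cite{GLMS}. For the other classical groups Rizzoli treated totally singular $1$-spaces \cite{Riz1} and $2$-spaces \cite{Riz2}. Building on the generic stabilizers computed by Guralnick and Lawther \cite{GL}, he then classified the pairs of maximal connected subgroups of a classical group with a dense double coset \cite[Theorem 5]{Riz3}. These works proceed one module at a time, often with separate calculations in small characteristic. For exceptional $G$, the reductive subgroups that are \emph{spherical}, meaning that they have a dense orbit on $G/B$, are known \cite{Bru2,KR}, and Duckworth \cite{Duck} proved that most other subgroups of maximal rank have infinitely many orbits on $G/P$. We know of no earlier classification in the exceptional groups, for either the finite or the dense problem.

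In this paper we solve the dense problem for an arbitrary connected reductive $H$ acting on $G/P$, in the form of a formula, and we settle both problems for maximal connected subgroups of exceptional groups.

We fix maximal tori $T\leq T_G$ of $H$ and $G$, with root systems $\Phi_H$ and $\Phi$, and we let $W$ be the Weyl group of $G$. Simple roots $\alpha_i$, fundamental weights $\omega_i$ and maximal parabolic subgroups $P_i$ are numbered as in Bourbaki, and $P_{i,j}=P_i\cap P_j$. For an irreducible $H$-variety $X$, let $c(H,X)$ be the least codimension of an orbit. This is the transcendence degree of $k(X)^H$, and a generic stabilizer has dimension $\dim H-\dim X+c(H,X)$.

A \emph{pair} $(S,F)$ for a flag variety $X$ consists of a subtorus $S\leq T$, possibly trivial, and a component $F$ of the fixed point set $X^S$. We put
\[
d(S,F)=\dim F-\dim C_H(S)+\dim S .
\]
Given an ample $H$-linearized line bundle $\mathcal L$ on $X$, we call the pair \emph{null} if $S$ acts trivially on $\mathcal L|_F$. We call it \emph{stable} if in addition $C_H(S)/S$ has a closed orbit with finite stabilizer on the affine cone over $F$.

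\begin{mainthm}\label{formula}
Let $H$ be a closed connected reductive subgroup of a connected reductive group $G$, and let $P\leq G$ be parabolic. Then
\[
c(H,G/P)=\max d(S,F),
\]
the maximum being taken over all $Q$ with $P\leq Q\leq G$, all ample $H$-linearized line bundles on $G/Q$, and all stable pairs for these. The stable pairs are given by the test in Proposition~\ref{test}, which involves only $\Phi$, $\Phi_H$ and the restriction map $X(T_G)_{\mathbb Q}\to X(T)_{\mathbb Q}$. In particular these data and the type of $P$ determine whether there is a dense $(H,P)$-double coset, regardless of $p$.
\end{mainthm}

For self-dual modules the formula takes a closed form. No irreducibility or complete reducibility is assumed.

\begin{maincor}\label{modules}
Let $V$ be a finite-dimensional rational module for a connected reductive group $H$, and put $\delta(V)=\max_{S\leq T}(\dim V^S-\dim C_H(S)+\dim S)$, with $S$ running over subtori.
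\begin{enumerate}[label=(\roman*)]
\item The number $c(H,V)$ depends only on the root datum of $H$ and the formal character of $V$.
\item If $V$ and $V^*$ have the same character, then $c(H,V)=\dim k[V]^H=\delta(V)$.
\item If $H\leq SO(V)$ is semisimple and $\dim V\geq5$, then $H$ has a dense orbit on singular $1$-spaces if and only if $\delta(V)\leq2$.
\end{enumerate}
\end{maincor}

We now turn to the exceptional groups. A spherical subgroup has finitely many orbits on every flag variety \cite{Knop}, so we leave such subgroups aside. They are recalled in Table~\ref{cands}.

\begin{mainthm}\label{main}
Let $G$ be simple of exceptional type, let $H$ be a maximal connected subgroup which is reductive and not spherical, and let $P$ be a proper parabolic subgroup.
\begin{enumerate}[label=(\roman*)]
\item $H$ has finitely many orbits on $G/P$ if and only if $(G,H,P)$ is marked finite in Table~\ref{answer}.
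\item If $P$ is maximal, then $H$ has a dense orbit on $G/P$ if and only if $(G,H,P)$ is in Table~\ref{answer}.
\end{enumerate}
\end{mainthm}

\begin{table}[h]
\centering
\begin{tabular}{||c c c c c c||}
\hline
$G$&$H$&$P$&Dim.\ of generic stabilizer&Orbits&Reference\\
\hline\hline
$F_4$&$A_1G_2$ $(p\neq2)$&$P_1$&$2$&finite&\ref{A1G2}\\
\hline
$E_6$&$A_2^3$&$P_1,P_6$&$8$&finite&\ref{rankfinite}\\
&$A_2G_2$&$P_1,P_6$&$6$&finite&\ref{G2C3}\\
\hline
$E_7$&$A_2A_5$&$P_7$&$16$&finite&\ref{rankfinite}\\
&$G_2C_3$&$P_7$&$8$&finite&\ref{G2C3}\\
&$A_1F_4$&$P_1,P_2,P_7$&$22,13,28$&finite&\ref{F4finite}\\
&$A_1F_4$&$P_3,P_5$&$8,5$&infinite&\ref{F4finite}, \ref{F4dense}\\
\hline
\end{tabular}
\caption{Non-spherical maximal connected subgroups with a dense orbit}
\label{answer}
\end{table}

\begin{maincor}\label{pairs}
Let $H,K$ be maximal connected subgroups of a simple group $G$ of exceptional type. There is a dense $(H,K)$-double coset if and only if, up to interchanging $H$ and $K$, one of the following holds:
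\begin{enumerate}[label=(\roman*)]
\item $K$ is parabolic, and $H$ is parabolic or spherical;
\item $(G,H,K)$ is in Table~\ref{answer};
\item $(G,H,K,p)$ is $(G_2,A_2,\tilde A_2,3)$ or $(F_4,B_4,C_4,2)$, and $G=HK$.
\end{enumerate}
In all of these cases $H\backslash G/K$ is finite, except for $(E_7,A_1F_4,P_3)$ and $(E_7,A_1F_4,P_5)$.
\end{maincor}

Thus the equivalence between dense and finite found for $1$-spaces in \cite{GLMS,Riz1} fails just twice in the exceptional groups. We do not treat the finite problem for classical groups, nor the structure of the generic stabilizers beyond their dimension. We also leave open the dense orbits of $A_1F_4$ on $E_7/P$ for non-maximal $P$.

The proof of Theorem~\ref{formula} combines Luna's finiteness theorem, in the form proved in \cite{BGM}, with the Hilbert--Mumford criterion. The use of Schubert classes to decide when an attracting cell sweeps out a dense set comes from the work of Berenstein--Sjamaar \cite{BS} and Ressayre \cite{Res} in characteristic $0$, where Popov \cite{Pop} also determined the null cone of a module from its weights. For actions defined over $\mathbb Z$, independence of $p$ can be approached through Seshadri's theorem \cite{Sesh}, and for $P=B$ it appears in \cite{KR}. Theorem~\ref{formula} needs no lift to characteristic $0$.

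For Theorem~\ref{main}(i) we need, as a tool, the converse of a familiar dimension test \cite{GLMS,Duck}. For products of flag varieties of type $A$ this converse is the Tits form criterion of \cite{MWZ}, and a different criterion in characteristic $0$ is given in \cite{AG}. Our proof compares two direct images by compactifying the group, an idea borrowed from the study of the pseudo-identity functor \cite{GY}.

Section~\ref{prelim} contains preliminaries. Theorem~\ref{formula} and Corollary~\ref{modules} are proved in Section~\ref{generic}, and the finiteness test in Section~\ref{finite}. In Section~\ref{list} we list the candidates for Theorem~\ref{main}. These are examined in Sections~\ref{maxrank}--\ref{lastcase}, and Section~\ref{end} concludes the proofs.

\section{Preliminaries}\label{prelim}

Let $X=G/P$, and let $\omega$ be a dominant weight whose associated parabolic subgroup is $P$. We label the $T_G$-fixed points of $X$ by the weights $w\in W\omega$. A bar denotes restriction to $T$.

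A subtorus $S\leq T$ is determined by its annihilator $E\subseteq X(T)_{\mathbb Q}$, and every subspace arises in this way. The connected reductive group $M=C_G(S)$ has root system
\[
\Phi_E=\{\beta\in\Phi:\bar\beta\in E\}.
\]
The components of $X^S$ are the $M$-orbits of the points $w$, and they are flag varieties of $M$. If $F$ contains $w$, then $d(S,F)$ equals
\begin{equation}\label{count}
d(E,w):=|\{\beta\in\Phi_E:\langle w,\beta^\vee\rangle>0\}|-h(E),\qquad h(E):=\dim E+|\Phi_H\cap E|.
\end{equation}
The first term is at most $N(E):=\frac12|\Phi_E|$. We call $E$ \emph{closed} if it is spanned by restrictions of roots. The roots of $H$ are such restrictions, so replacing $E$ by its largest closed subspace does not decrease $d(E,w)$.

\begin{lemma}\label{necessary}
If $H$ has finitely many orbits on a variety $X$ and $S\leq H$ is a torus, then $C_H(S)$ has finitely many orbits on $X^S$. Hence $\dim X^S\leq\dim C_H(S)-\dim S$.
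\end{lemma}

\begin{proof}
Let $x\in X^S$ and fix a maximal torus $T_x$ of $H_x$. If $gx\in X^S$, we can change $g$ within $gH_x$ so that $g^{-1}Sg\leq T_x$. Only finitely many homomorphisms $S\to T_x$ are $H$-conjugate to the inclusion of $S$, and two elements $g$ which give the same homomorphism lie in the same coset $C_H(S)g$.
\end{proof}

Let $Y$ be an irreducible affine $H$-variety, and write $Y\git H=\operatorname{Spec}k[Y]^H$. A point is \emph{stable} if its orbit is closed and its stabilizer is finite. The stable points form an open set, and if there is one then $\dim Y\git H=\dim Y-\dim H$. By the Hilbert--Mumford criterion, $y$ fails to be stable exactly when $\lim_{t\to0}\lambda(t)y$ exists for some non-trivial cocharacter $\lambda$ of $H$.

\begin{theorem}[{\cite[Theorem 1.1 and \S2]{BGM}}]\label{luna}
Let $S\leq H$ be a torus and let $Z$ be a closed $C_H(S)$-stable subvariety of $Y^S$. Then $Z\git C_H(S)\to Y\git H$ is a finite morphism.
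\end{theorem}

\section{The dimension of a generic stabilizer}\label{generic}

We begin with affine varieties.

\begin{proposition}\label{affine}
Let $Y$ be an irreducible affine $H$-variety. Then $\dim Y\git H$ is the maximum of $\dim Z-\dim C_H(S)+\dim S$, where $S$ runs over the subtori of $T$ and $Z$ over those irreducible components of $Y^S$ which contain a stable point for $C_H(S)/S$.
\end{proposition}

\begin{proof}
Each of these numbers equals $\dim Z\git C_H(S)$, so it is at most $\dim Y\git H$ by Theorem~\ref{luna}. Now choose $S$ of maximal dimension such that $\dim Z\git C=\dim Y\git H$ for some component $Z$ of $Y^S$, where $C=C_H(S)$. It suffices to show that $Z$ has a stable point for $C/S$.

Suppose not. For a cocharacter $\lambda$ of $T$, let $Z^+_\lambda$ be the set of points of $Z$ that have a limit under $\lambda$. Embedding $Z$ in a module shows that only finitely many sets $Z_\lambda^+$ occur. The sets $CZ^+_\lambda$, for $\lambda$ not taking values in $S$, cover $Z$, so one of them is dense. Let $S'$ be the torus generated by $S$ and the image of this $\lambda$. An invariant takes the same value at a point and at its limit, so restriction from $k[Z]^C$ to $Z^{S'}$ is injective. As $k[Z]^C$ is a domain, restriction to some component of $Z^{S'}$ is injective. If $Z'$ is a component of $Y^{S'}$ containing this one, then Theorem~\ref{luna} gives $\dim Z'\git C_H(S')=\dim Y\git H$. This contradicts the choice of $S$.
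\end{proof}

Up to taking a power, an ample $H$-linearized bundle $\mathcal L$ on $X=G/P$ is given by a weight $\omega$ as in Section~\ref{prelim} and a character $\chi$ of $H$. Let $Y=\operatorname{Spec}\bigoplus_nH^0(X,\mathcal L^n)$ be the cone over $X$. We choose signs so that $T$ acts with weight $\bar w-\chi$ on the line of $Y$ over $w$.

Consider a pair $(S,F)$, and put $M=C_G(S)$ and $C=C_H(S)$. A cocharacter $\lambda$ of $T$ defines a parabolic subgroup $P_\lambda$ of $M$, and $C\cap P_\lambda$ is parabolic in $C$. For a $T_G$-fixed point $w\in F$ and any $x\in F$, the set
\[
\Sigma_x=\{mP_\lambda: x\in mP_\lambda w\}\subseteq M/P_\lambda
\]
is a single orbit of the stabilizer $M_x$. Its closure is a Schubert variety, whose class $[\lambda,w]$ in the rational Chow ring does not depend on $x$.

\begin{proposition}\label{test}
The pair $(S,F)$ is null if and only if $\bar w-\chi\in E$ for one, equivalently every, $T_G$-fixed point $w\in F$. A null pair is stable if and only if $[\lambda,w]$ pulls back to zero on $C/(C\cap P_\lambda)$ whenever $\lambda$ does not take values in $S$, $w\in F$ and $\langle\bar w-\chi,\lambda\rangle\geq0$. If the pair is stable, then $E$ is closed.
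\end{proposition}

\begin{proof}
The first assertion is clear. The set $F$ is the union of the cells $P_\lambda w$, and a non-zero point of the cone lying over $P_\lambda w$ has a limit under $\lambda$ exactly when $\langle\bar w-\chi,\lambda\rangle\geq0$. There are finitely many such cells. So the pair is stable if and only if none of the corresponding sets $CP_\lambda w$ is dense in $F$.

Now $x\in CP_\lambda w$ if and only if $\Sigma_x$ meets the image of $C/(C\cap P_\lambda)$. Since $\Sigma_{mx}=m\Sigma_x$, Kleiman's theorem \cite[Theorem 2(i)]{Kle}, which holds in any characteristic, applies. For general $x$ this image meets each $M_x$-orbit either not at all or in the expected dimension. It therefore meets $\Sigma_x$ if and only if it meets the closure of $\Sigma_x$. A non-zero effective cycle on a projective variety has non-zero class, so this happens if and only if $[\lambda,w]$ has non-zero pull-back.

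If $E$ is not closed, some $\lambda$ not taking values in $S$ centralizes $M$. It acts on the cone over $F$ by scalars, so either $\lambda$ or $-\lambda$ has a limit at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Put $c=c(H,G/P)$. Let $Y$ be the cone attached to an ample linearized bundle on some $G/Q$. Ratios of invariant sections of equal degree lie in $k(G/P)^H$, so $\dim Y\git H\leq c+1$.

We claim that equality occurs for some choice. Take generators $f_i$ of the field $k(G/P)^H$, and let $D$ be a multiple of the sum of their polar divisors such that $\mathcal O(D)$ is $G$-linearized. The divisor $D$ is $H$-stable, so its canonical section $s$ is a semi-invariant of $H$. After twisting by a character, $s$ and all the $f_is$ are invariant. A line bundle on $G/P$ with a non-zero section is the pull-back of an ample bundle on some $G/Q$, with the same sections. This proves the claim.

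The components of $Y^S$ are the cones over the null components $F$, or just the vertex if there are none. The formula now follows from Proposition~\ref{affine}.

Finally, the rational Chow rings in Proposition~\ref{test} are subrings of the coinvariant algebras of the Weyl groups of $M$ and $C$. The pull-back is induced by restriction of characters, and Schubert classes are given by Demazure's polynomials \cite{Dem}. None of this depends on $p$, and neither does \eqref{count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{modules}]
For (i), apply Theorem~\ref{formula} to $H\leq H\times GL(V\oplus k)$ acting on $\mathbb P(V\oplus k)$.

(ii) Since $k[V]$ is factorial, $k(V)^H$ is generated by ratios of semi-invariants of a single weight. So for a suitable one-dimensional module $L$ we have $\dim(V\oplus L)\git H=c(H,V)+1$. Proposition~\ref{affine} gives $c(H,V)\leq\delta(V)$. As $\dim V\git H\leq c(H,V)$, it remains to prove that $\dim V\git H\geq\delta(V)$.

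Each $V^S$ has self-dual character for $C_H(S)/S$, so by Theorem~\ref{luna} it is enough to prove $\dim V\git H\geq\dim V-\dim H$. We use induction on $\dim H$. The inequality holds if there is a stable point. Otherwise $HV_{\geq0}$ is dense for some non-trivial $\lambda$, where $V_{\geq0}$ is the sum of the non-negative weight spaces of $\lambda$. This subspace is stabilized by the parabolic subgroup of $H$ defined by $\lambda$, so its codimension is at most $\frac12(\dim H-\dim C_H(\lambda))$. By self-duality, $\dim V^\lambda-\dim C_H(\lambda)\geq\dim V-\dim H$. Now apply the inductive hypothesis to $V^\lambda$, and Theorem~\ref{luna}.

(iii) The quadric $X$ has Picard rank one and $H$ has no non-trivial characters. The proof of Theorem~\ref{formula} therefore gives $c(H,X)=\max(0,\dim Y\git H-1)$, where $Y\subset V$ is the cone of singular vectors. The map $Y\git H\to V\git H$ is finite, and its image is the hypersurface defined by the quadratic form. So $\dim Y\git H=\delta(V)-1$.
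\end{proof}

In the applications we use the following two consequences. The bundle $\mathcal L$ is the one given by $\omega$, with $\chi=0$.

\begin{corollary}\label{use}
Let $G$ be simple, $H$ semisimple, and $P$ the parabolic subgroup associated with $\omega$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that, for some null pair $(S,F)$, a power of $\mathcal L|_F$ has two linearly independent $C_H(S)$-invariant sections. Then $H$ has no dense orbit on $G/P$.
\item Suppose that $P$ is maximal, and that $d(E,w)\leq0$ whenever $E$ is closed, $w\in W\omega$ and $\bar w\in E$. Then $H$ has a dense orbit on $G/P$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the section cone of $F$ is finite over a component $Z$ of $Y^S$. So $\dim Z\git C_H(S)\geq2$, and $c(H,G/P)\geq1$ by Theorem~\ref{luna}. Part (ii) follows from Theorem~\ref{formula} and the last assertion of Proposition~\ref{test}.
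\end{proof}

\section{A test for finitely many orbits}\label{finite}

\begin{proposition}\label{tits}
A connected reductive subgroup $H\leq G$ has finitely many orbits on $X=G/P$ if and only if $d(S,F)\leq0$ for all pairs $(S,F)$.
\end{proposition}

\begin{proof}
Necessity is Lemma~\ref{necessary}. We prove sufficiency by induction on $\dim H$. Taking $S=1$ gives $\dim X\leq\dim H$.

Let $\lambda$ be a non-trivial cocharacter of $T$, let $C=C_H(\lambda)$, and let $U_\lambda$ be the unipotent radical of the parabolic subgroup \emph{of $G$} defined by $\lambda$. The hypothesis passes to the action of $C/\lambda(k^*)$ on each component of $X^\lambda$, so $C$ has finitely many orbits on $X^\lambda$. Every point of $X$ is $U_\lambda$-conjugate to a point of $X^\lambda$. Hence the connected group $R_\lambda=CU_\lambda$ has finitely many orbits on $X$.

We work with constructible $\Ql$-complexes, $\ell\neq p$, and use the standard properties of perverse sheaves \cite{BBD}. On a product of two varieties, let $\mathcal D$ be the triangulated category generated by the external tensor products. An external product of simple perverse sheaves is simple. So a complex is in $\mathcal D$ exactly when all composition factors of its perverse cohomology sheaves are external products. By the K\"unneth formula, $\mathcal D$ is preserved by the functors $(f\times f')_!$.

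Put $n=\dim H+\dim X$, and let $\pi:H\times X\to X\times X$ send $(h,x)$ to $(x,hx)$.

\medskip\noindent\emph{Step 1: the cone of $\pi_!\Ql[n]\to\pi_*\Ql[n]$ lies in $\mathcal D$.}
Let $\overline H$ be a complete toroidal embedding of $H$ \cite[\S6.2]{BK}, with fan chosen so that no root of $G$ changes sign on a cone. Let $H\times H$ act on $\overline H\times X\times X$ by $(a,b)(h,x,y)=(bha^{-1},ax,by)$. Let $\mathcal K$ be the $*$-direct image, on $\overline H\times X\times X$, of the constant sheaf on the graph $\{(h,x,hx)\}$. It is equivariant. Up to shift, our cone is the direct image on $X\times X$ of the restriction of $\mathcal K$ to the boundary. We treat the orbits of $H\times H$ on $\overline H\setminus H$ one at a time.

Such an orbit contains a point $z=\lim_{t\to0}\lambda(t)$, with $\lambda$ in the relative interior of a non-zero cone $\tau$. The following facts are in \cite[\S6.2]{BK}, up to universal homeomorphisms which do not affect sheaves. The orbit fibres equivariantly over a product of two flag varieties of $H$, with fibre $Cz$, the quotient of $C=C_H(\lambda)$ by a central torus. Also $z$ has an open neighbourhood $U\times T_\tau\times U^-$, meeting $H$ in $U\times T\times U^-$. Here $U,U^-$ are opposite maximal unipotent subgroups of $H$, and $T_\tau$ is the affine toric variety of $\tau$. By equivariance and smooth base change, the restriction of $\mathcal K$ to $T_\tau\times X\times X$ is the $*$-direct image of the constant sheaf on the graph of $T$.

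The roots of $U_\lambda$ are regular functions on $T_\tau$ which vanish at $z$. So the action
\[
u\cdot(t,x,y)=(t,\,ux,\,(tut^{-1})y)\qquad(u\in U_\lambda)
\]
extends from $T\times X\times X$ to $T_\tau\times X\times X$, and over $z$ it becomes $(x,y)\mapsto(ux,y)$. It preserves the graph of $T$. The same holds for $v\cdot(t,x,y)=(t,(t^{-1}vt)x,vy)$ with $v\in U_{-\lambda}$, which over $z$ becomes $(x,y)\mapsto(x,vy)$. Thus the cohomology sheaves of $\mathcal K$ on $z\times X\times X$ are equivariant for $U_\lambda\times U_{-\lambda}$. This group is normalized by $C\times C$, so the cohomology sheaves of $\mathcal K$ on $Cz\times X\times X$ are equivariant for $R_\lambda\times R_{-\lambda}$.

The same then holds for their compactly supported direct images on $X\times X$. Each of $R_{\pm\lambda}$ has finitely many orbits on $X$, and an equivariant local system on a product of two orbits is a direct sum of external products. Hence the compactly supported direct image $\mathcal K'$ of $\mathcal K|_{Cz\times X\times X}$ lies in $\mathcal D$.

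Let $A,A'$ be Bruhat cells in the two flag varieties of $H$. Sections of these cells into $H$ trivialize the fibration over $A\times A'$, and give action maps $f:A\times X\to X$ and $f':A'\times X\to X$. The part of the orbit over $A\times A'$ contributes $(f\times f')_!$ of the pull-back of $\mathcal K'$, and this lies in $\mathcal D$. Step 1 follows.

\medskip\noindent\emph{Step 2: conclusion.}
Write $\mathcal A=\pi_!\Ql[n]$, and let $\mathcal A_{\leq0}$ and $\mathcal A_{>0}$ be its perverse truncations. As $\pi$ is affine, $\pi_*\Ql[n]$ has no perverse cohomology in positive degrees. Step 1 therefore gives $\mathcal A_{>0}\in\mathcal D$.

Suppose there are infinitely many orbits. By Rosenlicht's theorem, there is an irreducible locally closed $H$-stable subset $Y\subseteq X$ with a geometric quotient of dimension $m\geq1$. Let $e$ be the dimension of the stabilizers on $Y$, and let $\Gamma\subsetneq Y\times Y$ be the set of pairs of conjugate points. Put $i=2e-n$. The ordinary cohomology sheaf $\mathcal H^i(\mathcal A)$ is non-zero on $\Gamma$ and zero on the rest of $Y\times Y$.

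We have
\[
\dim\Gamma+i=m+\dim H-\dim X>0,
\]
whereas $\mathcal H^i(\mathcal A_{\leq0})$ and $\mathcal H^{i+1}(\mathcal A_{\leq0})$ have supports of dimension at most $-i$. So $\mathcal H^i(\mathcal A_{>0})$ is non-zero at a general point of $\Gamma$ and zero at a general point of $Y\times Y$. But $\mathcal A_{>0}\in\mathcal D$, so this sheaf is locally constant on $Y_0\times Y_0$ for some dense open $Y_0\subseteq Y$. As $Y_0\times Y_0$ meets $\Gamma$ in a dense set, we have a contradiction.
\end{proof}

\section{List of candidates}\label{list}

From now on $G$ is of exceptional type. Its maximal connected subgroups are listed in \cite{LS}, with the addition of $F_4<E_8$ for $p=3$ in \cite{CST}. A dense orbit on $G/P$ requires $\dim H\geq\dim G/P$. The least dimension of a non-trivial flag variety of $G_2,F_4,E_6,E_7,E_8$ is $5,15,16,27,57$ respectively. Table~\ref{cands} lists the reductive maximal connected subgroups that satisfy this bound. Those in the second column are spherical \cite{Bru2,KR}.

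\begin{table}[h]
\centering
\begin{tabular}{||c c c c||}
\hline
$G$&Spherical $H$&Other $H$ (dimension)&$i$ with $\dim G/P_i\leq\dim H$\\
\hline\hline
$G_2$&$A_2$, $A_1\tilde A_1$, $\tilde A_2$ $(p=3)$&&\\
\hline
$F_4$&$B_4$, $A_1C_3$ $(p\neq2)$,&$A_2\tilde A_2$ $(16)$&$1,4$\\
&$C_4$ $(p=2)$&$A_1G_2$ $(17)$, $p\neq2$&$1,4$\\
\hline
$E_6$&$A_1A_5$, $F_4$, $C_4$ $(p\neq2)$&$A_2^3$ $(24)$, $A_2G_2$ $(22)$&$1,2,6$\\
\hline
$E_7$&$A_1D_6$, $A_7$&$A_2A_5$ $(43)$&$1,2,6,7$\\
&&$G_2C_3$ $(35)$&$1,7$\\
&&$A_1F_4$ $(55)$&all\\
\hline
$E_8$&$D_8$, $A_1E_7$&$A_8$ $(80)$&$1,8$\\
&&$A_2E_6$ $(86)$&$1,7,8$\\
&&$G_2F_4$ $(66)$&$8$\\
\hline
\end{tabular}
\caption{Candidates}
\label{cands}
\end{table}

For each subgroup in the third column, the restriction map $X(T_G)_{\mathbb Q}\to X(T)_{\mathbb Q}$ is the same in all characteristics in which the subgroup is listed; see \cite[Tables 10.1 and 10.2]{LS} for those not of maximal rank. By Theorem~\ref{formula} and Proposition~\ref{tits} we may therefore assume that $p=0$. In types $E_n$ we normalize roots to have squared length $2$.

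The following lemma eliminates most of the candidates.

\begin{lemma}\label{A2}
Let $H$ be semisimple. Suppose that $\Phi_H\cap E=\emptyset$, that $w\in W\omega$ lies in the span of $\Phi_E$, and that the projection of $w$ to some component of $\Phi_E$ of type $A_2$ is a root. Then $H$ has no dense orbit on the flag variety associated with $\omega$.
\end{lemma}

\begin{proof}
The pair $(S,F)$ is null and $C_H(S)=T$. Write $F=F_1\times F_2$, where $F_1$ corresponds to the given component. The cone over $F_1$ consists of the traceless $3\times3$ matrices of rank at most one. Two of the diagonal entries give independent torus-invariant sections. On $F_2$, the product of the sections of extreme weight is a non-zero invariant. Now apply Corollary~\ref{use}(i).
\end{proof}

\section{The subgroups of maximal rank}\label{maxrank}

In this section $H$ is one of $A_2\tilde A_2$, $A_2^3$, $A_2A_5$, $A_8$, $A_2E_6$. Each is the centralizer of an inner automorphism of order $3$.

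\begin{proposition}\label{rankdense}
The group $H$ has no dense orbit on $G/P$ for any proper parabolic $P$, unless $(G,P)$ is $(E_6,P_1)$, $(E_6,P_6)$ or $(E_7,P_7)$.
\end{proposition}

\begin{proof}
The roots of $F_4,E_6,E_7,E_8$ whose height is divisible by $3$ number $12,18,36,72$. They form subsystems of type $A_2\tilde A_2$, $A_2^3$, $A_2A_5$, $A_8$. So, except for $A_2E_6$, we can assume that $\Phi_H$ is disjoint from every standard Levi subsystem $\Psi$ whose components have type $A_1$ or $A_2$. The subsystem $A_2E_6$ meets a suitable Levi subsystem $E_6$ in $A_2^3$, so in this case we can assume the same for such $\Psi$ inside $E_6$.

We apply Lemma~\ref{A2} with $\Phi_E=\Psi$. In types $E_n$, each weight $w$ below is identified by its squared length.
\begin{itemize}
\item Take $\Psi=A_2$ and $w$ a root. This excludes $P_1$ and $P_4$ in $F_4$, $P_2$ in $E_6$, $P_1$ in $E_7$ and $P_8$ in $E_8$.
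\item Take $\Psi=A_2A_1$ and $w$ the sum of one root from each component, so $|w|^2=4$. This excludes $P_{1,6}$ in $E_6$, $P_6$ in $E_7$ and $P_1$ in $E_8$.
\item In $E_8$ take $\Psi=A_2A_1A_1$ and the analogous $w$, so $|w|^2=6$. This excludes $P_7$.
\item In $E_7$ take $\Psi=A_2A_1A_1A_1$ and $w=\alpha_1+\alpha_3+\frac12(\alpha_2+\alpha_5+\alpha_7)$, so $|w|^2=\frac72$. This excludes $P_2$.
\end{itemize}
Every other $P$ in the statement lies in one of these, or in a maximal parabolic subgroup excluded by dimension.
\end{proof}

\begin{proposition}\label{rankfinite}
The group $A_2^3$ has finitely many orbits on $E_6/P_1$ and $E_6/P_6$, and $A_2A_5$ has finitely many orbits on $E_7/P_7$.
\end{proposition}

\begin{proof}
Let $E$ be closed. The weight $\omega$ is minuscule, so $F$ is a product of points and minuscule flag varieties, one for each simple factor $M_i$ of $M$. The number $h(E)$ is the sum of the dimensions of the fixed point groups of inner automorphisms of the $M_i$ of order dividing $3$.

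For $M_i=A_{n-1}$, such a group has dimension at least $n^2/3-1$. Rounded up, this is at least $\lfloor n^2/4\rfloor$, the largest dimension of a Grassmannian. For $M_i=D_4,D_5,D_6,E_6,E_7$ the least such dimensions are $10,15,22,24,43$, while the minuscule varieties have dimension at most $6,10,15,16,27$. So Proposition~\ref{tits} applies.
\end{proof}

\section{The subgroups with a factor $G_2$}\label{G2s}

\subsection{The subgroup $A_1G_2$ of $F_4$}

Write the weights of $T$ as $(j,x)$, where $a=(1,0)$ is a root of $A_1$. Let $\gamma$ and $\sigma$ run over the long and the short roots of $G_2$. The long roots of $F_4$ restrict to $(0,\gamma)$, $(0,\sigma)$ and $(\pm2,\sigma)$. The short roots restrict to $(0,\sigma)$, $(\pm1,\sigma)$, $\pm2a$, and $\pm a$ twice.

\begin{proposition}\label{A1G2}
The group $A_1G_2$ has finitely many orbits on $F_4/P_1$, and no dense orbit on $F_4/P_4$.
\end{proposition}

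\begin{proof}
Let $E$ be closed. If $a\notin E$, then $E$ is the graph of a linear function $f$ on a subspace $E'$ of the plane of $G_2$. Let $n_\gamma$ count the pairs $\pm\gamma$ in $\ker f$, and let $n'$ count the pairs $\pm\sigma$ in $E'$ with $f(\sigma)\in\{\pm1,\pm2\}$. Then
\[
N(E)-h(E)=n'-\dim E'-n_\gamma .
\]
If $n'\leq2$ then $n'\leq\dim E'$. If $n'=3$, then on three short roots with sum zero $f$ takes the values $\pm(1,1,-2)$, so $n_\gamma=1$. In both cases $N(E)\leq h(E)$.

If $a\in E$, then $E$ is spanned by $a$ together with nothing, one root $\gamma$, one root $\sigma$, or all of $G_2$. The values of $(N(E),h(E))$ are $(3,3)$, $(4,6)$, $(9,6)$ and $(24,17)$. In the last case $\dim F=15$. In the third case $\Phi_E=C_3$. For $P_1$ the weight $w$ is a long root, so $F$ is a point, $\mathbb P^5$, or the Lagrangian Grassmannian of dimension $6$. Thus $d(E,w)\leq0$ always holds for $P_1$, and Proposition~\ref{tits} applies.

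For $P_4$, take $w$ to be a short root of this $C_3$. The pair is null, and $F$ has dimension $7$ and Picard rank one. The group $C_H(S)/S$ is semisimple of dimension $6$. So $F$ has a non-constant rational invariant, which must be a ratio of invariant sections. Now use Corollary~\ref{use}(i).
\end{proof}

\subsection{The subgroups $A_2G_2$, $G_2C_3$ and $G_2F_4$}

We describe $E_7$ using its subsystem $D_4A_1^3$, where $G_2<D_4$ and $A_1^3<C_3$. Let $\sigma_1,\sigma_2,\sigma_3$ be short roots of $G_2$ with sum zero and squared length $\frac23$. Let $\kappa_1,\kappa_2,\kappa_3$ have sum zero and squared length $\frac13$, and span a plane orthogonal to the $\sigma_l$. Let $e_1,e_2,e_3$ have squared length $\frac12$, and be orthogonal to each other and to both planes.

Throughout, $\{i,j,r\}=\{1,2,3\}$. The roots of $D_4$ are the $\sigma_l-\sigma_{l'}$ and the $\pm(\sigma_l-2\kappa_r)$. Its three $8$-dimensional modules have sets of weights
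\[
\Omega_r=\{\pm(\sigma_l+\kappa_r):l=1,2,3\}\cup\{\pm(\kappa_i-\kappa_j)\}.
\]
The remaining roots of $E_7$ are $\pm2e_r$ and $u\pm e_i\pm e_j$ with $u\in\Omega_r$. The orbit $W\omega_7$ consists of the weights $\pm e_1\pm e_2\pm e_3$ and $u\pm e_r$ with $u\in\Omega_r$. Restriction to the torus of $G_2C_3$ kills the $\kappa_r$, and $C_3$ has roots $\pm2e_r$ and $\pm e_i\pm e_j$.

The subspace spanned by the $\sigma_l$ and the $e_i-e_j$ gives the embedding $A_2G_2<E_6$. The corresponding components of fixed points on $E_7/P_7$ include $E_6/P_1$ and $E_6/P_6$. In the same way $G_2C_3<E_7$ arises from $G_2F_4<E_8$, by centralizing a torus of a long root $A_1$ of $F_4$.

\begin{proposition}\label{adjoint}
There is no dense orbit of $A_2G_2$ on $E_6/P_2$, of $G_2C_3$ on $E_7/P_1$, or of $G_2F_4$ on $E_8/P_8$.
\end{proposition}

\begin{proof}
The three roots $\sigma_r+\kappa_r+e_i-e_j$, with $(i,j,r)$ in cyclic order, have sum zero. Their restrictions span a plane $E$ which contains no root of $H$ and no other restricted roots apart from their negatives. So $\Phi_E=A_2$. These roots lie in the above $E_6$, and Lemma~\ref{A2} applies in all three cases.
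\end{proof}

\begin{proposition}\label{G2C3}
The group $G_2C_3$ has finitely many orbits on $E_7/P_7$, and $A_2G_2$ has finitely many orbits on $E_6/P_1$ and $E_6/P_6$.
\end{proposition}

\begin{proof}
The second statement follows from the first by Lemma~\ref{necessary}. For the first we check that $d(S,F)\leq0$ for all pairs. We may use any fixed point $w\in F$ in \eqref{count}. Up to the evident symmetries there are three weights $w$. For each of them, let $B_w$ be the list of restrictions of the $27$ roots $\beta$ with $\langle w,\beta^\vee\rangle=1$.

\medskip\noindent\emph{Case 1: $F$ contains $w=e_1+e_2+e_3$.}
Put $f_r=e_i+e_j$. Then $B_w$ consists of the $2e_r$, the $f_r$ twice each, and the $f_r\pm\sigma_l$. Let $E_1$ be the intersection of $E$ with the plane of $G_2$. Let $m_r$ be the number of $x\in\{0,\pm\sigma_1,\pm\sigma_2,\pm\sigma_3\}$ such that $f_r+x\in E$. These points $x$ are the members of that set in a single coset of $E_1$.

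Call $r,r'$ equivalent if $f_r-f_{r'}\in E$. The number $m_r$ is constant on each class, and a class of size $b$ gives $b(b-1)$ roots of $H$ in $E$. Also $\dim E\geq\dim E_1+|\{r:m_r>0\}|$. Therefore
\[
d(E,w)\leq\sum b(m-b)-\dim E_1-|\Phi_{G_2}\cap E_1|-|\{r:f_r\in E\}|,
\]
where the sum is over the classes with $m>0$.

If $E_1$ contains no root, then every $m$ is at most $1$ and the sum is at most $0$. If $E_1$ is the whole plane, there is at most one class with $m>0$, and $b(7-b)\leq12<14$. Suppose that $E_1$ is a line through a root. A class with $m\leq2$ contributes at most $1$. A class with $m\geq3$ has $m=3$ and $f_r\in E$, so after allowing for the last term it also contributes at most $1$. There are at most three classes, and $\dim E_1+|\Phi_{G_2}\cap E_1|=3$. Hence $d(E,w)\leq0$.

\medskip\noindent\emph{Case 2: $F$ contains $w=\kappa_1-\kappa_2+e_3$.}
Here $B_w$ consists of the fifteen distinct roots
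\[
\pm\sigma_l,\quad 2e_3,\quad\pm e_1\pm e_2,\quad e_3\pm e_1,\quad e_3\pm e_2
\]
of $H$, together with the twelve weights $\sigma_l+e_3\pm e_2$ and $-\sigma_l+e_3\pm e_1$. Let $R\leq H$ be the reductive subgroup containing $T$ with roots $\sigma_l-\sigma_{l'}$, $\pm2e_1$, $\pm2e_2$. The twelve weights are those of the $R$-module $V$ of pairs of linear maps $k^2\to k^3\to k^2$. None of the fifteen roots is a root of $R$, so
\begin{equation}\label{slice}
d(E,w)\leq\dim V^S-\dim C_R(S)+\dim S .
\end{equation}
By Lemma~\ref{necessary}, it suffices to show that $R$ has finitely many orbits on $V$.

By Gabriel's theorem, $GL_2\times GL_3\times GL_2$ has finitely many orbits on $V$, and the indecomposable summands have dimension vectors $(b_1,b_2,b_3)\in\{0,1\}^3$. The group $R$ has the same image in $GL(V)$ as the connected kernel of the character $(\det g_1\det g_3)^3(\det g_2)^{-4}$. On the scalar automorphisms of an indecomposable summand this character has weight $3b_1+3b_3-4b_2\neq0$. So it is non-trivial on every connected stabilizer, and $R$ has finitely many orbits.

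\medskip\noindent\emph{Case 3: every $T_G$-fixed point of $F$ has non-zero $G_2$-component.}
We can take $w=\sigma_1+\kappa_3+e_3$. Ten members of $B_w$ have $G_2$-component $\sigma_1$. None of these lies in $E$, since otherwise $F$ would contain a point $w-\beta$ with zero $G_2$-component. The other members are the nine distinct roots
\[
\sigma_1-\sigma_2,\quad\sigma_1-\sigma_3,\quad-\sigma_2,\quad-\sigma_3,\quad 2e_3,\quad e_3\pm e_1,\quad e_3\pm e_2
\]
of $H$, and the eight weights $-\sigma_l+e_3\pm e_i$ with $l\in\{2,3\}$ and $i\in\{1,2\}$. Thus \eqref{slice} holds again, where now $R$ has roots $\pm(\sigma_2-\sigma_3)$, $\pm2e_1$, $\pm2e_2$, $\pm e_1\pm e_2$, and acts on $V=k^2\otimes k^4$ as $GL_2\otimes Sp_4$. By Witt's lemma there are finitely many orbits, and we are done.
\end{proof}

\section{The subgroup $A_1F_4$ of $E_7$}\label{lastcase}

Write the weights of $T$ as $(j,x)$, where $a=(1,0)$ is a root of $A_1$. Now let $\gamma$ and $\sigma$ run over the long and the short roots of $F_4$. The roots of $E_7$ restrict to $\pm a$ three times, $(0,\gamma)$ once, $(0,\sigma)$ twice, and $(\pm1,\sigma)$ once.

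\subsection{The subspaces to be considered}

\begin{lemma}\label{flats}
If $E$ is closed and $N(E)>h(E)$, then $E$ is one of the following:
\begin{center}
\begin{tabular}{||c|c c c c c c||}
\hline
$\Phi_E$&$A_3A_1$&$A_5$&$A_5A_1$&$D_6$&$E_7$&$A_4A_2$\\
\hline
$h(E)$&$6$&$11$&$14$&$24$&$55$&$12$\\
\hline
\end{tabular}
\end{center}
In the first five cases $E$ is spanned by $a$ and a Levi subsystem $\tilde A_1$, $\tilde A_2$, $\tilde A_2A_1$, $C_3$, $F_4$ of $F_4$. In the last case $\dim E=4$ and $\Phi_H\cap E=\tilde A_2A_1$. All six cases occur, and in each of them $\bar w\in E$ if and only if $w$ lies in the span of $\Phi_E$.
\end{lemma}

\begin{proof}
Let $n_\gamma$ and $n_\sigma$ be the numbers of positive long and short roots of $F_4$ in $E$.

Suppose that $a\in E$. Then $E$ is spanned by $a$ and a Levi subsystem of $F_4$, of rank $r$ say. We have $N(E)=3+n_\gamma+4n_\sigma$ and $N(E)-h(E)=2n_\sigma-n_\gamma-r$. Of the twelve types of Levi subsystem, this difference is positive exactly for the five listed, where $N(E)=7,15,16,30,63$. These numbers identify the Levi subsystems $\Phi_E$, given that the first is contained in the second.

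Suppose now that $E$ is the graph of a linear function $f$ on a subspace $E'$. Let $A$ be the set of short roots in $E'$ with $f(\sigma)=1$. Then
\[
N(E)-h(E)=|A|-\dim E'-n_\gamma .
\]
The short roots of $F_4$ fall into three classes of eight: the $\pm\varepsilon_i$, and the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ of either parity. The Weyl group permutes these classes. Let $b$ be the largest number of elements of $A$ in one class. We can take these elements to be $\varepsilon_1,\dots,\varepsilon_b$. Their differences are long roots killed by $f$, so $n_\gamma\geq\binom b2$. We can assume that $A$ meets another class, as otherwise $|A|\leq\dim E'$.
\begin{itemize}
\item If $b=1$, then $A$ is linearly independent. Indeed, a relation would have the form $\pm\sigma\pm\sigma'\pm\sigma''=0$, which contradicts $f=1$ on $A$.
\item If $b=4$, then $f=(1,1,1,1)$ and $|A|=8<4+6$.
\item If $b=3$, then $\dim E'=4$ and $f=(1,1,1,y)$ with $y\neq\pm1$. At most three vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ lie in $A$, so $|A|\leq6<4+3$.
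\item Let $b=2$. If $\dim E'=3$, we can assume that $E'$ is spanned by $\varepsilon_1,\varepsilon_2,\varepsilon_3+\varepsilon_4$, and then $|A|\leq4=3+1$. If $\dim E'=4$, we need $|A|=6$ and $n_\gamma=1$. Then all three pairs in $A$ have difference $\pm(\varepsilon_1-\varepsilon_2)$, which forces $f=(1,1,2,0)$ up to symmetry.
\end{itemize}
For $f=(1,1,2,0)$ we get $\Phi_H\cap E=\tilde A_2A_1$, $h(E)=12$ and $N(E)=13$. The roots restricting to $\tilde A_2$ form a subsystem $A_2A_2$. The only Levi subsystem of $E_7$ with $26$ roots which contains $A_2A_2$ is $A_4A_2$.

In all six cases the rank of $\Phi_E$ is $\dim E+2$, and the restriction map has a $2$-dimensional kernel. This gives the last assertion.
\end{proof}

We choose coordinates adapted to the above $A_5\subset D_6$. Let $\theta$ be a root orthogonal to $D_6$, and write $w=(x;j)$, with $x\in\mathbb Q^6$ and $j=\langle w,\theta^\vee\rangle$. Then $|w|^2=|x|^2+j^2/2$. The coordinates of $x$ are all integers or all halves of odd integers. Our $A_5$ is orthogonal to an $A_2$ of long roots of $F_4$. So we can arrange that it consists of the differences of the coordinate vectors, and that such a vector $(x;0)$ is a weight of $E_7$ exactly when the coordinates of $x$ have even sum.

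The non-zero dominant weights of squared length at most $8$ are as follows.
\begin{center}
\begin{tabular}{||c|c c c c c c c c||}
\hline
$\omega$&$\omega_7$&$\omega_1$&$\omega_2$&$\omega_6$&$\omega_1+\omega_7$&$\omega_3,\ 2\omega_7$&$\omega_5$&$\omega_2+\omega_7,\ 2\omega_1$\\
\hline
$|\omega|^2$&$3/2$&$2$&$7/2$&$4$&$11/2$&$6$&$15/2$&$8$\\
\hline
\end{tabular}
\end{center}

For $\Phi_E=A_5$, we have $d(E,w)>0$ exactly when $\dim F\geq12$. This means that
\begin{enumerate}
\item[(A)] the coordinates of $x$ take at least four values, or take three values twice each.
\end{enumerate}
For $\Phi_E=D_6$, we have $d(E,w)>0$ exactly when
\begin{enumerate}
\item[(D)] fewer than six positive roots of $D_6$ are orthogonal to $x$.
\end{enumerate}
For $\Phi_E=A_3A_1$, the inequality $d(E,w)>0$ requires $w$ to be regular for $\Phi_E$, and this implies (A) for an $A_5$ containing $\Phi_E$. For $A_5A_1$ it requires five distinct coordinates, so $|w|^2\geq10$. For $A_4A_2$ it requires $w$ to be regular, so $|w|^2\geq12$. Finally $\dim E_7/P_i\leq53<55$ for all $i$. Hence for $i\neq4$ only conditions (A) and (D) need to be considered on $E_7/P_i$.

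\subsection{Finite and dense cases}

\begin{proposition}\label{F4finite}
The group $A_1F_4$ has finitely many orbits on $E_7/P$ if and only if $P$ is $E_7$, $P_1$, $P_2$ or $P_7$.
\end{proposition}

\begin{proof}
For $P_1,P_2,P_7$ we have $|x|^2\leq\frac72$. Up to signs and order, $x$ is then $(1^b,0^{6-b})$ with $b\leq3$, or $\frac12(1^6)$, or $\frac12(3,1^5)$. None of these satisfies (A) or (D), so there are finitely many orbits by Proposition~\ref{tits}.

The following vectors $x$ satisfy (A). In each case the table above identifies the dominant conjugate $\omega$ of $(x;0)$, because $(x;0)$ is not twice a weight.
\begin{center}
\begin{tabular}{||c c||c c||}
\hline
$x$&$\omega$&$x$&$\omega$\\
\hline\hline
$(2,1,-1,0,0,0)$&$\omega_3$&$\frac12(3,-3,1,1,-1,-1)$&$\omega_1+\omega_7$\\
$\frac12(3,3,-3,1,1,-1)$&$\omega_5$&$(2,1,1,-1,-1,0)$&$\omega_2+\omega_7$\\
$(1,1,0,0,-1,-1)$&$\omega_6$&&\\
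\hline
\end{tabular}
\end{center}
So there are infinitely many orbits for $P_3,P_5,P_6,P_{1,7},P_{2,7}$. The first term of \eqref{count} is half the number of roots in $\Phi_E$ which are not orthogonal to $w$, so the test depends only on the conjugacy class of a Levi subgroup of $P$. The groups $P_{1,2}$ and $P_{2,7}$ have conjugate Levi subgroups, which excludes $P_{1,2}$. Proposition~\ref{F4dense} excludes $P_4$. Every remaining parabolic subgroup lies in one of these.
\end{proof}

\begin{proposition}\label{F4dense}
The group $A_1F_4$ has a dense orbit on $E_7/P_3$ and on $E_7/P_5$, but not on $E_7/P_4$ or $E_7/P_6$.
\end{proposition}

\begin{proof}
For $P_3$ and $P_5$ we use Corollary~\ref{use}(ii). A weight $w$ in the span of $D_6$ has $j=0$. Up to signs and order, $x$ is then
\[
(2,1,1,0,0,0),\quad(1^6),\quad\tfrac12(5,1^5)\quad\text{or}\quad\tfrac12(3,3,3,1,1,1).
\]
These are orthogonal to $7,15,10,6$ positive roots of $D_6$ respectively, so (D) fails. If $w$ lies in the span of $A_5$, then the coordinates of $x$ also have sum zero. Up to order and an overall sign, $x$ is then
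\[
(2,0,0,0,-1,-1),\quad(1,1,1,-1,-1,-1),\quad\tfrac12(5,-1,-1,-1,-1,-1)\quad\text{or}\quad\tfrac12(3,3,-1,-1,-1,-3),
\]
and (A) fails. So there is a dense orbit.

For $P_6$, take $\Phi_E=A_5$ and $x=(1,1,0,0,-1,-1)$. The pair is null. The variety $F$ consists of the flags $V_2\subset V_4$ in $k^2\otimes k^3$, and $C_H(S)$ acts as $SL_2\times SL_3$. Since $\dim F=12>11$, there is a non-constant rational invariant. It is a ratio of two invariant sections of some line bundle. The hyperdeterminant of format $2\times2\times3$ \cite[Chapter 14]{GKZ} gives a non-zero invariant section on each of the two Grassmannians. After taking powers and multiplying by these two sections, we obtain two independent invariant sections of a power of $\mathcal L|_F$. By Corollary~\ref{use}(i) there is no dense orbit.

For $P_4$, take $\Phi_E=A_4A_2$, and let $w$ be half the sum of its positive roots. Then $2w$ is the characteristic of the nilpotent orbit $A_4+A_2$, whose weighted Dynkin diagram has label $2$ at node $4$ and $0$ elsewhere \cite[\S13.1]{Car}. So $w\in W\omega_4$. The pair is null, and $F$ is the product of the full flag varieties of $SL_5$ and $SL_3$. Up to isogeny, $C_H(S)/S$ is $S(GL_3\times GL_2)\leq SL_5$, and its subgroup $SL_3$ also maps onto the second factor.

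The dimension of the space of invariant sections of $\mathcal L|_F$ is therefore the multiplicity of the $GL_3\times GL_2$-module of highest weight $(1,0,-1;0,0)$ in the $GL_5$-module of highest weight $(2,1,0,-1,-2)$. This is the Littlewood--Richardson coefficient $c^{(4,3,2,1)}_{(3,2,1),(2,2)}$. The skew shape $(4,3,2,1)/(3,2,1)$ consists of four isolated boxes, so the coefficient is the number of standard tableaux of shape $(2,2)$, namely $2$. By Corollary~\ref{use}(i) there is no dense orbit.
\end{proof}

\section{Completion of the proofs of Theorem~\ref{main} and Corollary~\ref{pairs}}\label{end}

By Section~\ref{list}, we need only consider the subgroups in the third column of Table~\ref{cands}. Those of maximal rank are dealt with in Propositions~\ref{rankdense} and~\ref{rankfinite}, and $A_1F_4$ in Propositions~\ref{F4finite} and~\ref{F4dense}.

For the four subgroups with a factor $G_2$, Propositions~\ref{A1G2}, \ref{adjoint} and~\ref{G2C3} cover all maximal parabolic subgroups. A non-maximal parabolic subgroup either lies in a maximal one for which there is no dense orbit, or is $P_{1,6}$ in $E_6$. In the latter case $\dim G/P=24>\dim A_2G_2$.

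In each case of Table~\ref{answer} the generic stabilizer has dimension $\dim H-\dim G/P$. This proves Theorem~\ref{main}.

For Corollary~\ref{pairs}, two parabolic subgroups are covered by the Bruhat decomposition. A reductive and a parabolic subgroup are covered by Theorem~\ref{main} and \cite{Knop}. If both subgroups are reductive, then a dense double coset forces $G=HK$ by \cite{Bru1,Bru2}, and \cite[Theorem A]{LSS} leaves the two factorizations in (iii). \qed

\end{document}
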